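\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}

\title[The Neumann problem for concave elliptic equations]{The Neumann problem for concave fully non-linear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Neumann problem on smooth uniformly convex domains for all homogeneous concave elliptic operators whose ellipticity degenerates at most polynomially. No invariance is assumed, and the real, complex and quaternionic Hessian and Hessian quotient equations are special cases. The result extends to pseudoconvex domains under a curvature condition whose constant is optimal among those independent of the dimension.
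\end{abstract}

\maketitle

\section{Introduction}
This paper is about the Neumann problem for concave elliptic equations that are not uniformly elliptic. Lions, Trudinger and Urbas \cite{LTU} solved this problem for the real Monge-Amp\`ere equation on uniformly convex domains. Trudinger \cite{Trudinger} then treated a class of concave Hessian equations on balls, and conjectured that balls could be replaced by smooth uniformly convex domains. Apart from the two-dimensional case, studied by Urbas \cite{Urbas}, progress has relied on special properties of the operator. Ma and Qiu \cite{MQ} proved the conjecture for the real $k$-Hessian equation (see also \cite{QX} and the recent paper \cite{Lyu}). Real Hessian quotients were treated by Chen and Zhang \cite{CZ}, the Monge-Amp\`ere equation for $(n-1)$-convex functions by Deng \cite{Deng}, and operators subject to further structure conditions by Jiang and Trudinger \cite{JT}. Li \cite{Li} solved the problem for the complex Monge-Amp\`ere equation, and other complex equations are studied in \cite{CW,DW}. For quaternionic Hessian equations there is recent work on the Dirichlet problem \cite{MZZ}, but we know of no result on the Neumann problem, even in the Monge-Amp\`ere case. To our knowledge the question has remained open for general operators, including orthogonally invariant ones. Here we answer it for the class of operators below, on which no invariance is imposed.

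\medskip
Let $\Omega\subset\R^m$, $m\geq 2$, be a bounded domain with smooth boundary and outer unit normal $\nu$. Given $h,\phi\in C^\infty(\bar\Omega)$ with $h>0$ and a constant $\gamma\geq0$, the problem is
\begin{equation}\label{eq_main}
F(D^2u)=h\quad\text{in }\Omega\,,\qquad u_\nu+\gamma u=\phi\quad\text{on }\partial\Omega\,.
\end{equation}
We write $F^{ij}=\partial F/\partial A_{ij}$ and require the following of $F$:
\begin{enumerate}
\item[1.] $F$ is smooth and positive on a proper open convex cone $\mathcal C\subset\Sym(m)$ containing the positive definite matrices, and extends continuously by zero to $\partial\mathcal C$.

\vspace{0.1cm}
\item[2.] $F$ is concave and homogeneous of degree one, and $(F^{ij})$ is positive definite.

\vspace{0.1cm}
\item[3.] There are $c_0,q>0$ such that, for every $A\in\mathcal C$,
\[
(F^{ij}(A))\geq c_0\left(\frac{F(A)}{|A|}\right)^q\Bigl(\sum_kF^{kk}(A)\Bigr)I\,.
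\]
\end{enumerate}
A function $u$ is {\em admissible} if $D^2u$ takes values in $\mathcal C$.

If $F$ is semialgebraic, 3. follows from 1. and 2. Indeed, let $\theta(t)$ be the minimum of $\lambda_{\min}(F^{ij})/\sum_k F^{kk}$ on the compact set $\{A\in\mathcal C\mid |A|=1,\ F(A)\geq t\}$. Then $\theta$ is positive, non-decreasing and semialgebraic, hence bounded below by some $c_0t^q$ \cite[Section 2.6]{BCR}. Our class therefore contains the operators
\[
\sigma_k(\lambda)^{1/k}\,,\qquad\left(\frac{\sigma_k(\lambda)}{\sigma_l(\lambda)}\right)^{1/(k-l)}\,,\qquad\prod_{i_1<\dots<i_p}(\lambda_{i_1}+\dots+\lambda_{i_p})^{1/\binom np}
\]
on their usual cones, where $\lambda$ is the vector of eigenvalues of the real Hessian on $\R^n$, of the complex Hessian on $\C^n$ or of the quaternionic Hessian on $\mathbb H^n$.

\medskip
Let $\kappa$ be the minimum over $\partial\Omega$ of the principal curvatures. We prove:

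\begin{teor}\label{main}
Let $F$ satisfy {\rm 1.--3.}, let $\Omega$ be strictly $\mathcal C$-convex, and assume
\begin{equation}\label{curv}
\gamma+2\kappa>0\,.
\end{equation}
If $\gamma>0$, then \eqref{eq_main} has a unique admissible solution $u\in C^\infty(\bar\Omega)$. If $\gamma=0$, there is a unique $c\in\R$ such that \eqref{eq_main}, with $\phi+c$ in place of $\phi$, has an admissible solution $u\in C^\infty(\bar\Omega)$, and $u$ is unique up to an additive constant.
\end{teor}

Here {\em strictly $\mathcal C$-convex} means that $\mathrm{II}+R\,\nu\otimes\nu\in\mathcal C$ on $\partial\Omega$ for some $R>0$, where $\mathrm{II}$ is the second fundamental form. For the complex Monge-Amp\`ere operator this is strict pseudoconvexity. A uniformly convex domain satisfies the hypotheses of Theorem \ref{main} for every $F$ and every $\gamma\geq0$.

Condition \eqref{curv} already appears in \cite{Li}. The next result shows that it cannot be dropped, and that the factor $2$ cannot be replaced by a smaller number independent of the dimension.

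\begin{prop}\label{Prop:sharp}
For every $n\geq3$ there is a smooth bounded strictly pseudoconvex domain $\Omega\subset\C^n$ with $\kappa=-1$ and with the following property. If $0<\gamma<2-2/n$, then for suitable smooth $h>0$ and $\phi$ problem \eqref{eq_main} for $F(D^2u)=\det(u_{j\bar k})^{1/n}$ has no admissible solution in $C^2(\Omega)\cap C^1(\bar\Omega)$.
\end{prop}

Our interpolation step is taken from Gentili and Vezzoni \cite{GV}. On compact hyperk\"ahler manifolds they bound the Laplacian of a solution by a quantity which is {\em linear} in a lower order norm, and then absorb that norm by interpolation, so that no blow-up analysis is needed. Their scheme has since been applied to complex Hessian equations on closed manifolds \cite{HZZ,ZZ}. For the Neumann problem it does not close at the level of second derivatives: $D^2u$ is bounded by a multiple of $\sup_{\partial\Omega}|u_{\nu\nu}|$, and the natural barrier only bounds $u_{\nu\nu}$ by a multiple of $\sup_\Omega|D^2u|$. We run it instead between two H\"older norms of the gradient.

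\medskip
The argument is divided in the following steps.

\vspace{0.1cm}
Section \ref{C1} fixes the notation and contains the bounds for $\gamma u$ and $Du$.

\vspace{0.1cm}
Section \ref{Linear} is the core of the paper. For each $\alpha\in(0,1)$ we find $\beta<\alpha$ such that
\[
[Du]_\alpha\leq C\left([Du]_\beta+1\right)\,,
\]
where $[\,\cdot\,]_\alpha$ is the H\"older seminorm on $\bar\Omega$. The proof is a two-point maximum principle with a corrector supported in a thin boundary layer.

\vspace{0.1cm}
In section \ref{C1alpha} interpolation turns this inequality into a $C^{1,\alpha}$ bound for every $\alpha<1$. This bound uses neither condition 3. nor a positive lower bound for $h$.

\vspace{0.1cm}
In section \ref{C2} we take $\alpha$ close to $1$ and bound the Hessian. This is the only step where condition 3. enters, and we do not know whether it can be removed.

\vspace{0.1cm}
Section \ref{C2alpha} gives the $C^{2,\alpha}$ estimate, and section \ref{finale} contains the proofs of Theorem \ref{main} and Proposition \ref{Prop:sharp}.

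\section{$C^1$ estimate}\label{C1}
Until the end of section \ref{C2alpha} we assume that $F$ satisfies 1. and 2., that $\Omega$ and $\gamma>0$ are as in Theorem \ref{main}, and that $u\in C^\infty(\bar\Omega)$ is an admissible solution of \eqref{eq_main}.

We fix $\rho\in C^\infty(\bar\Omega)$, negative in $\Omega$ and zero on $\partial\Omega$, and $\tau>0$ such that
\begin{equation}\label{rho}
D^2\rho-\tau I\in\mathcal C\ \text{ in }\bar\Omega\,,\qquad D\rho=\nu\ \text{ and }\ 2D^2\rho+\gamma I\geq\tau I\ \text{ on }\partial\Omega\,.
\end{equation}
To construct $\rho$, note that $-\dist(\cdot,\partial\Omega)+\frac R2\dist(\cdot,\partial\Omega)^2$ has Hessian $\mathrm{II}+R\,\nu\otimes\nu$ on $\partial\Omega$, so it is admissible in a collar. Take its regularized maximum with $\epsilon(|x|^2-R_1^2)$, where $\bar\Omega\subset B_{R_1}(0)$ and $\epsilon$ is small. The result is admissible because $\mathcal C$ is convex and stable under addition of non-negative matrices. We put $d=-\rho$, and extend $\rho,h,\phi$ to smooth compactly supported functions on $\R^m$.

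The letter $C$, and the symbol $O(\cdot)$, refer to constants depending only on $\Omega$, $\rho$, $\tau$, the matrix $(F^{ij}(I))$, $\|h\|_{C^2}$, $\|\phi\|_{C^3}$, an upper bound for $\gamma$, and the H\"older exponents in use. If $\kappa>0$, we choose $\rho$ and $\tau$ independently of $\gamma$, so that all estimates are uniform as $\gamma\to0$.

Concavity and homogeneity give
\begin{equation}\label{conc}
F^{ij}(A)A'_{ij}\geq F(A')\quad\text{for }A,A'\in\mathcal C\,,\quad\text{with equality if }A'=A\,.
\end{equation}
In particular $\mathcal F:=\sum_kF^{kk}(D^2u)\geq F(I)$. We set
\[
a^{ij}=\mathcal F^{-1}F^{ij}(D^2u)\,,\qquad L=a^{ij}\partial_i\partial_j\,,\qquad|v|_a^2=a^{ij}v_iv_j\,,
\]
so that $(a^{ij})$ has trace one. From \eqref{rho}, \eqref{conc} and the equation differentiated once and twice we get, for every constant unit vector $e$,
\begin{equation}\label{L1}
L\rho\geq\tau\,,\qquad0<Lu\leq C\,,\qquad|Lu_e|\leq C\,,\qquad Lu_{ee}\geq-C\,.
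\end{equation}
Finally we define
\[
w=D\rho\cdot Du+\gamma u-\phi\,,\qquad B=(D^2\rho+\gamma I)Du-D\phi\,.
\]
Then $Dw=D^2u\,D\rho+B$. Since $w$ vanishes on the boundary,
\begin{equation}\label{mixed}
D^2u\,\nu=w_\nu\,\nu-B\qquad\text{on }\partial\Omega\,.
\end{equation}

\begin{prop}\label{Prop:C1}
We have $|\gamma u|+|Du|\leq C$ on $\bar\Omega$.
\end{prop}
\begin{proof}
By \eqref{L1}, $u$ attains its maximum on $\partial\Omega$. There $u_\nu\geq0$, so $\gamma u\leq\sup\phi$ everywhere. For $C_0$ large we have $L(u-C_0\rho)<0$, so $u-C_0\rho$ attains its minimum on $\partial\Omega$. There $u_\nu\leq C_0$, and it follows that $\gamma u\geq-C$ everywhere.

Thus $\psi=\phi-\gamma u$ and $L\psi$ are bounded, and so is $\psi_\nu=\phi_\nu-\gamma\psi$ on $\partial\Omega$. The field $P=Du-\psi D\rho$ is tangent to $\partial\Omega$. For $|e|=1$ let
\[
v(x,e)=P\cdot e+\psi^2+C_1\rho\,.
\]
Then $Lv\geq2|D\psi|_a^2-C|D\psi|_a-C+C_1\tau>0$ if $C_1$ is large. Hence $v$ attains its maximum at a pair $(x_0,e)$ with $x_0\in\partial\Omega$, and it suffices to bound $|P(x_0)|$. If $P(x_0)\neq0$, then $e=P(x_0)/|P(x_0)|$ is tangent and $Du=|P|e+\psi\nu$ at $x_0$. By \eqref{mixed} and \eqref{rho},
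\[
0\leq v_\nu\leq u_{e\nu}+C=-B\cdot e+C\leq-(\rho_{ee}+\gamma)|P|+C\leq-\frac\tau2|P|+C
\]
at $x_0$, as required.
\end{proof}

Let $S=\sum_k|Du_k|_a^2$. Proposition \ref{Prop:C1}, \eqref{L1} and the Cauchy-Schwarz inequality show that $|w|+|B|\leq C$ and that
\begin{equation}\label{L2}
|Lw|+|LB_k|+|DB_k|_a\leq C(1+\sqrt S)\,,\qquad L|Du-p|^2\geq2S-C
\end{equation}
for every component $B_k$ of $B$ and every constant vector $p$ with $|p|\leq\sup|Du|$.

\section{Linear H\"older estimate}\label{Linear}
The aim of this section is the following counterpart of the Laplacian estimate of \cite{GV}.

\begin{prop}\label{Prop:linear}
For every $\alpha\in(0,1)$ there is $\beta\in(0,\alpha)$, depending only on $\alpha$, such that
\[
[Du]_\alpha\leq C\left([Du]_\beta+1\right)\,.
\]
\end{prop}

Two lemmas are needed. The first is a barrier argument in which, as in \cite{CKNS}, a square of first derivatives absorbs the second order errors. As in \cite{GV}, the weight of this square depends on the unknown lower order norm, and it is chosen so that the outcome is linear in that norm.

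\begin{lem}\label{Lem:barrier}
For every $\beta\in(0,1)$ we have $|w|\leq C\left([Du]_\beta+1\right)d^{(1+\beta)/2}$ on $\bar\Omega$.
\end{lem}
\begin{proof}
Fix $x_0\in\Omega$ and put $H=[Du]_\beta+1$, $t=\sqrt{d(x_0)}$ and $\epsilon=t^{1-\beta}/H$. Note that $\epsilon\leq C$. Let
\[
v=\pm w+\epsilon|Du-Du(x_0)|^2-\epsilon^{-1}\left(t^2+|x-x_0|^2\right)+C_1\epsilon^{-1}\rho\,.
\]
Since $|x-x_0|^{2\beta}\leq t^{2\beta-2}(t^2+|x-x_0|^2)$ and $\epsilon H^2t^{2\beta-2}=\epsilon^{-1}$, we have $v\leq0$ on $\partial\Omega$. By \eqref{L2},
\[
Lv\geq2\epsilon S-C\sqrt S-C\epsilon^{-1}+C_1\tau\epsilon^{-1}\geq(C_1\tau-C)\epsilon^{-1}>0
\]
if $C_1$ is large. Thus $v(x_0)\leq0$, that is, $|w(x_0)|\leq(1+C_1)\epsilon^{-1}t^2=(1+C_1)Ht^{1+\beta}$.
\end{proof}

The second lemma reduces the H\"older bound to a one-sided inequality. For $x,y\in\bar\Omega$ let
\[
N(x,y)=u(y)-u(x)-Du(x)\cdot(y-x)\,,\qquad K=\sup_{x\neq y}\frac{N(x,y)}{|y-x|^{1+\alpha}}\,.
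\]
The quotient tends to zero at the diagonal. So $K\geq0$, and the supremum is attained if $K>0$.

\begin{lem}\label{Lem:onesided}
We have $[Du]_\alpha\leq C(K+1)$.
\end{lem}
\begin{proof}
By \eqref{conc}, $F^{ij}(I)u_{ij}>0$. Hence $N(x,\cdot)$ satisfies the sub-mean value inequality on the sets $x+tE\subset\Omega$, where $E$ is a fixed ellipsoid centered at the origin, with $B_{2c}(0)\subset E\subset B_1(0)$ for some $c>0$. Since $N(x,x)=0$,
\[
\int_{x+tE}|N(x,\cdot)|\leq2\int_{x+tE}N(x,\cdot)^+\leq CKt^{m+1+\alpha}\,.
\]
Suppose $B_{2t}(x)\subset\Omega$ and $|y-x|=ct$. Both $x+tE$ and $y+tE$ contain $B_{ct}(x)$, and $N(x,\cdot)-N(y,\cdot)$ is an affine function with gradient $Du(y)-Du(x)$. Therefore
\begin{equation}\label{local}
|Du(y)-Du(x)|\leq CK|y-x|^\alpha\qquad\text{if }|y-x|\leq\frac c2\,\dist(x,\partial\Omega)\,.
\end{equation}

For $x\in\bar\Omega$ let $x_t=x-tD\rho(x)$. There is $t_0>0$ such that $x_t\in\Omega$ and $\dist(x_t,\partial\Omega)\geq t/C$ for $0<t\leq t_0$. The segment from $x_{t/2}$ to $x_t$ splits into a bounded number of pieces to which \eqref{local} applies. Summing over dyadic scales we get $|Du(x_t)-Du(x)|\leq CKt^\alpha$. Given two nearby points $x,y\in\bar\Omega$, take $t=C'|y-x|$ with $C'$ so large that \eqref{local} applies to $x_t,y_t$. This gives $|Du(y)-Du(x)|\leq CK|y-x|^\alpha$ whenever $C'|y-x|\leq t_0$. The remaining pairs are covered by Proposition \ref{Prop:C1}.
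\end{proof}

We can now turn to the proposition. Maximum principles with several points are a classical tool \cite{IL}, and they have recently been used for interior second order estimates by Hung, Liu and Trudinger \cite{HLT}. The term $s\,B\cdot\xi$ below is a finite difference version of a correction introduced in \cite{LTU}.

\begin{proof}[Proof of Proposition $\ref{Prop:linear}$]
Put $\sigma=(1-\alpha)/5$ and choose $\beta\in(0,\alpha)$ so close to $\alpha$ that
\begin{equation}\label{beta}
(1-\sigma/2)(1-\beta)<1-\alpha\,.
\end{equation}
By Lemma \ref{Lem:onesided} we may assume $K\geq[Du]_\beta+1$, and it is enough to prove $K\leq C$. Let $r>0$ be the distance between two points at which $K$ is attained. Proposition \ref{Prop:C1} gives $K\leq Cr^{-\alpha}$, so we only have to bound $r$ from below. We suppose that $r$ is small and derive a contradiction. We write $o(1)$ for quantities bounded in absolute value by $C$ times a fixed positive power of $r$.

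Set
\[
\mu=Kr^{\alpha-1}\,,\qquad\ell=r^{2-\sigma}\,,\qquad\ell'=r^{2-3\sigma}\,,\qquad\lambda=\frac{\ell\ell'}{r^2}=r^{2-4\sigma}\,,\qquad\delta=\frac{\tau}{36}\,.
\]
Since $K\geq1$,
\begin{equation}\label{scales}
\mu\geq r^{-5\sigma}\,,\qquad r^2\leq\lambda\leq\mu r^{2+\sigma}\,.
\end{equation}
Lemma \ref{Lem:barrier} gives $|w|\leq C\mu\,r^{1-\alpha}\ell^{(\beta-1)/2}\max\{d,\ell\}$. In view of \eqref{beta}, for $r$ small this implies
\begin{equation}\label{wsmall}
|w|\leq\frac\mu2\max\{d,\ell\}\qquad\text{on }\bar\Omega\,.
\end{equation}
Consequently the function $\Phi=\max\left\{0,-w-\frac\mu2d\right\}$ satisfies
\begin{equation}\label{Phi}
0\leq\Phi\leq\mu\ell\,,\qquad\Phi=0\ \text{ on }\partial\Omega\text{ and on }\{d\geq\ell\}\,.
\end{equation}
Let $\zeta(t)=\ell'\left(5-2\arctan(t/\ell')\right)$, so that
\begin{equation}\label{zeta}
\ell'\leq\zeta\leq9\ell'\,,\qquad|\zeta'|\leq2\,,\qquad|\zeta''|\leq2/\ell'\,,\qquad\zeta'\leq-1\ \text{ on }[0,\ell']\,.
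\end{equation}
For $x,y\in\bar\Omega$ write $\xi=y-x$ and $s=\rho(y)-\rho(x)$, and define
\begin{align*}
Q_0&=N(x,y)+s\,B(x)\cdot\xi-\frac\mu2|\xi|^2e^{-\gamma s/2}\,,\qquad\qquad\Theta=\frac{\Phi(x)^2\,\zeta(s)}{\delta\mu r^2}\,,\\
Q&=Q_0+\Theta+\lambda\left(|Du(x)|^2+b\,|w(x)|\right)+\mu r^{2+\sigma/2}\rho(x)\,,
\end{align*}
where $b=2\sup|Du|+1$. From now on $(x,y)$ is a maximum point of $Q$ on $\bar\Omega\times\bar\Omega$.

\medskip
We first determine the size of $\xi$. We have $0\leq\Theta\leq C\mu r^{4-5\sigma}$, so $Q-Q_0=o(1)\mu r^2$ everywhere by \eqref{scales}. At the pair which defines $r$ we have $N=\mu r^2$, hence $Q_0=(\frac12+o(1))\mu r^2$. Thus at $(x,y)$
\[
\frac13\mu r^2\leq Q_0\leq\mu r^2\left(\frac{|\xi|^{1+\alpha}}{r^{1+\alpha}}-\frac{|\xi|^2}{Cr^2}\right)\,,
\]
where we used $|s\,B\cdot\xi|\leq C|\xi|^2$ and that $\mu$ is large. This gives the first two statements in
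\begin{equation}\label{size}
\frac r3\leq|\xi|\leq Cr\,,\qquad|s|\leq Cr\,,\qquad\frac\mu2|\xi|^2\leq N\leq C\mu r^2\,,
\end{equation}
and the third follows from them, from $Q_0\geq\frac13\mu r^2$ and from the definition of $K$. By \eqref{rho} and the choice of $\delta$,
\begin{equation}\label{gain}
\frac12D^2\rho(z)(\xi,\xi)+\frac\gamma4|\xi|^2\geq\delta r^2\qquad\text{for every }z\in\partial\Omega\,.
\end{equation}
We now exclude the three possible positions of $(x,y)$.

\medskip
{\em Case 1: $x,y\in\Omega$.} We translate both points by the same vector $z$ and apply $L=a^{ij}(x)\partial_{z_i}\partial_{z_j}$ at $z=0$. Under this translation $\xi$ is constant, while $s$ and its first two derivatives are $O(r)$. We replace $|w|$ by whichever of $\pm w$ agrees with it at $x$, and if $\Phi(x)=0$ we discard the non-negative term $\Theta$. The resulting function, still called $Q$, is smooth near $z=0$ and has a maximum there.

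By \eqref{conc} and the differentiated equation,
\[
LN=a^{ij}(x)u_{ij}(y)-Lu(x)-\xi_kLu_k(x)\geq\frac{h(y)-h(x)-Dh(x)\cdot\xi}{\mathcal F(x)}\geq-Cr^2\,.
\]
Together with \eqref{L2} this gives
\begin{equation}\label{LQ0}
LQ_0\geq-Cr^2(1+\sqrt S)-C\mu r^3\,.
\end{equation}
If $\Phi(x)>0$, then $L\Phi=\frac\mu2L\rho-Lw\geq-C(1+\sqrt S)$. Writing $\zeta$ for $\zeta(s)$ and completing a square,
\[
\begin{split}
L(\Phi^2\zeta)&=2\zeta|D\Phi|_a^2+4\Phi\,a^{ij}\Phi_i\zeta_j+2\zeta\Phi L\Phi+\Phi^2L\zeta\\
&\geq2\zeta\Phi L\Phi+\Phi^2\left(L\zeta-2\zeta^{-1}|D\zeta|_a^2\right)\\
&\geq-C\mu\ell\ell'(1+\sqrt S)-C\mu^2\ell^2\left(r+r^2/\ell'\right)\,,
\end{split}
\]
by \eqref{Phi} and \eqref{zeta}. Since $r\leq r^2/\ell'=r^{3\sigma}$, we obtain
\begin{equation}\label{LTheta}
L\Theta\geq-C\lambda(1+\sqrt S)-C\mu r^{2+\sigma}\,.
\end{equation}
Adding \eqref{LQ0} and \eqref{LTheta} to the remaining terms, and using \eqref{L2} and \eqref{scales},
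\[
0\geq LQ\geq\lambda\left(2S-C\sqrt S-C\right)-C\mu r^{2+\sigma}+\tau\mu r^{2+\sigma/2}\geq\mu r^{2+\sigma/2}\left(\tau-Cr^{\sigma/2}\right)\,,
\]
which is false for $r$ small.

\medskip
In the other two cases one of the points lies on $\partial\Omega$, so $|D\rho(y)|^2=1+O(r)$. The definitions of $w$ and $B$ and Taylor's formula for $\rho$ and $\phi$ give
\begin{align*}
D\rho(y)\cdot D_yN&=D\rho(y)\cdot(Du(y)-Du(x))=w(y)-w(x)-\gamma N-B(x)\cdot\xi+O(r^2)\,,\\
D\rho(y)\cdot D_y\left(s\,B(x)\cdot\xi\right)&=B(x)\cdot\xi+O(|s|+r^2)\,,\\
D\rho(y)\cdot\xi&=s+\tfrac12D^2\rho(y)(\xi,\xi)+O(r^3)\,.
\end{align*}
Since $e^{-\gamma s/2}=1+O(r)$ and $\mu^{-1}=o(1)$, it follows that
\begin{equation}\label{Dy}
\begin{split}
D\rho(y)\cdot D_yQ_0={}&w(y)-w(x)-\mu s-\gamma N-\frac\mu2D^2\rho(y)(\xi,\xi)+\frac{\gamma\mu}4|\xi|^2\\
&+o(1)\mu(|s|+r^2)\,.
\end{split}
\end{equation}

\medskip
{\em Case 2: $y\in\partial\Omega$.} Here $w(y)=0$, $s=d(x)\geq0$ and $-w(x)\leq\Phi(x)+\frac\mu2s$. By \eqref{size}, \eqref{gain} and \eqref{Dy},
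\[
\nu(y)\cdot D_yQ_0\leq\Phi(x)-\frac\mu2s-\delta\mu r^2+o(1)\mu(s+r^2)\,.
\]
If $\Phi(x)\neq0$, then $s<\ell\leq\ell'$ by \eqref{Phi}, and so $\zeta'(s)\leq-1$. In either case
\[
\Phi(x)+\nu(y)\cdot D_y\Theta\leq\Phi(x)-\frac{\Phi(x)^2}{\delta\mu r^2}\leq\frac14\delta\mu r^2\,.
\]
The other terms of $Q$ do not depend on $y$. Therefore
\[
0\leq\nu(y)\cdot D_yQ\leq-\frac\mu2s-\frac34\delta\mu r^2+o(1)\mu(s+r^2)\,,
\]
which is false for $r$ small.

\medskip
{\em Case 3: $x\in\partial\Omega$ and $y\in\Omega$.} Here $w(x)=\Phi(x)=0$, $s=-d(y)$ and $D_yQ_0=D_yQ=0$. By \eqref{size} and \eqref{Dy},
\[
0=w(y)+(1+o(1))\mu\,d(y)+O(\mu r^2)\,.
\]
If $d(y)\geq\ell$, the right-hand side is positive, by \eqref{wsmall} and because $r^2=o(1)\ell$. Hence $|s|<\ell$.

Now keep $y$ fixed, and let $\partial_\nu$ be the one-sided outer normal derivative in the variable $x$. Then $\partial_\nu Q\geq0$. We have $\partial_\nu s=-1$, $\partial_\nu\xi=-\nu$ and
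\begin{equation}\label{xinu}
\xi\cdot\nu=s-\tfrac12D^2\rho(x)(\xi,\xi)+O(r^3)\,,
\end{equation}
so that $|\xi\cdot\nu|\leq C\ell$. By \eqref{mixed}, $|\partial_\nu B|\leq C(1+|w_\nu|)$ and $\partial_\nu N=-D^2u(\nu,\xi)=-w_\nu\,\xi\cdot\nu+B\cdot\xi$. Thus
\[
\partial_\nu\left(N+s\,B\cdot\xi\right)=-w_\nu\,\xi\cdot\nu+s\left(\partial_\nu B\cdot\xi-B\cdot\nu\right)\leq C\ell\,(1+|w_\nu|)\,.
\]
Since $s\leq0$, \eqref{gain} and \eqref{xinu} give
\[
\partial_\nu\left(-\frac\mu2|\xi|^2e^{-\gamma s/2}\right)=\mu e^{-\gamma s/2}\left(\xi\cdot\nu-\frac\gamma4|\xi|^2\right)\leq-\frac12\delta\mu r^2\,.
\]
The function $\Phi$ is Lipschitz and vanishes at $x$, so $\partial_\nu\Theta=0$. Moreover $\partial_\nu|w|=-|w_\nu|$, and by \eqref{mixed} and the choice of $b$
\[
\partial_\nu\left(|Du|^2+b|w|\right)=2u_\nu w_\nu-2B\cdot Du-b|w_\nu|\leq C-|w_\nu|\,.
\]
Summing up,
\[
0\leq\partial_\nu Q\leq(C\ell-\lambda)|w_\nu|+C\lambda+\mu r^{2+\sigma/2}-\frac12\delta\mu r^2\,.
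\]
As $\ell=o(1)\lambda$ and $\lambda=o(1)\mu r^2$, this too is false for $r$ small. Hence $r\geq1/C$, and the proof is complete.
\end{proof}

\section{$C^{1,\alpha}$ estimate}\label{C1alpha}
Because Proposition \ref{Prop:linear} is linear, its right-hand side can be absorbed by interpolation, as in \cite{GV}.

\begin{prop}\label{Prop:C1a}
For every $\alpha\in(0,1)$ we have
\[
[Du]_\alpha\leq C\,,\qquad|w|\leq Cd^{(1+\alpha)/2}\,.
\]
\end{prop}
\begin{proof}
Let $\beta$ be as in Proposition \ref{Prop:linear}. Treating separately pairs of points at distance less than $\epsilon$ and at least $\epsilon$, we find
\[
[Du]_\beta\leq\epsilon^{\alpha-\beta}[Du]_\alpha+2\epsilon^{-\beta}\sup|Du|\,.
\]
Propositions \ref{Prop:C1} and \ref{Prop:linear} then give $[Du]_\alpha\leq C\epsilon^{\alpha-\beta}[Du]_\alpha+C(\epsilon^{-\beta}+1)$, and the first bound follows by taking $\epsilon$ small. The second is Lemma \ref{Lem:barrier} with exponent $\alpha$.
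\end{proof}

\section{Hessian estimate}\label{C2}
From here on $F$ also satisfies condition 3., and constants may depend on $c_0$, $q$ and $\inf_\Omega h$.

\begin{prop}\label{Prop:C2}
We have $|D^2u|\leq C$ on $\bar\Omega$.
\end{prop}

We start with the reduction to the boundary of Lions, Trudinger and Urbas \cite{LTU}. We include the proof to make clear that it requires no invariance of $F$.

\begin{lem}\label{Lem:LTU}
We have $\sup_\Omega|D^2u|\leq C\left(1+\sup_{\partial\Omega}|w_\nu|\right)$.
\end{lem}
\begin{proof}
Since $F^{ij}(I)u_{ij}>0$, it suffices to bound $D^2u$ from above. Let
\[
U=D^2u+D\rho\otimes B+B\otimes D\rho\,,\qquad v(x,e)=U(e,e)+|Du|^2+C_1\rho\,,
\]
where $|e|=1$. By \eqref{L1} and \eqref{L2}, $Lv\geq2S-C\sqrt S-C+C_1\tau>0$ if $C_1$ is large. So $v$ attains its maximum at a pair $(x_0,e)$ with $x_0\in\partial\Omega$, and we have to bound the largest eigenvalue $\Lambda$ of $U(x_0)$, which we may assume positive.

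By \eqref{mixed}, $U\nu=(w_\nu+B\cdot\nu)\nu$ at $x_0$. If this eigenvalue is $\Lambda$ we are done. Otherwise $e$ is tangent and $D^2u\,e=\Lambda e+O(1)$. As $w$ vanishes on $\partial\Omega$,
\[
w_\nu\rho_{ee}=w_{ee}=u_{ee\nu}+2\rho_{ke}u_{ke}+\gamma u_{ee}+O(1)=u_{ee\nu}+(2\rho_{ee}+\gamma)\Lambda+O(1)
\]
at $x_0$. Using $\rho_e(x_0)=0$, \eqref{mixed} and \eqref{rho}, we conclude that
\[
0\leq v_\nu\leq u_{ee\nu}+C(1+|w_\nu|)\leq-\tau\Lambda+C(1+|w_\nu|)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition $\ref{Prop:C2}$]
Let $M=\sup_\Omega|D^2u|$, which we may assume large. Condition 3. and \eqref{L2} give
\[
(a^{ij})\geq C^{-1}M^{-q}I\,,\qquad|Lw|\leq CM\,.
\]
Put $t=M^{-q-1}$. In the layer $\Omega_t=\{x\in\Omega\mid d(x)<t\}$ we have $|D\rho|\geq\frac12$, hence
\[
L(\rho^2)=2|D\rho|_a^2+2\rho L\rho\geq C^{-1}M^{-q}
\]
for $M$ large. Therefore, for $C_1$ large and any $C_2>0$, the functions
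\[
v=\pm w+C_1M^{q+1}\rho^2+C_2\sqrt M\,\rho
\]
satisfy $Lv>0$ in $\Omega_t$, and they vanish on $\partial\Omega$. Proposition \ref{Prop:C1a} with $\alpha=q/(q+1)$ gives
\[
|w|\leq Ct\cdot t^{-(1-\alpha)/2}=Ct\sqrt M\qquad\text{on }\{d=t\}\,.
\]
So $v\leq t\,(C\sqrt M+C_1-C_2\sqrt M)\leq0$ on $\{d=t\}$ if $C_2$ is large. By the maximum principle $v\leq0$ in $\Omega_t$. Hence $v_\nu\geq0$ on $\partial\Omega$, that is, $|w_\nu|\leq C_2\sqrt M$. Lemma \ref{Lem:LTU} now yields $M\leq C(1+\sqrt M)$, which bounds $M$.
\end{proof}

\section{$C^{2,\alpha}$ estimate}\label{C2alpha}
We use the global Evans-Krylov estimate for the Neumann problem, which goes back to Lieberman and Trudinger \cite{LT}, in the form proved in \cite{LZ}. Let $G\colon\Sym(m)\to\R$ be concave and uniformly elliptic with $G(0)=0$. Then there are $\alpha\in(0,1)$ and $C'>0$, depending only on $\Omega$ and the ellipticity constants, such that every $v\in C^\infty(\bar\Omega)$ satisfies
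\begin{equation}\label{EK}
\|v\|_{C^{2,\alpha}(\bar\Omega)}\leq C'\left(\|v\|_{C^0(\bar\Omega)}+\|G(D^2v)\|_{C^{0,\alpha}(\bar\Omega)}+\|v_\nu\|_{C^{1,\alpha}(\partial\Omega)}\right)\,.
\end{equation}

\begin{prop}\label{Prop:C2a}
Fix $x_0\in\Omega$. There are $\alpha\in(0,1)$ and $C>0$, depending only on $F$ and on the same data as in Proposition $\ref{Prop:C2}$, such that
\[
\|u-u(x_0)\|_{C^{2,\alpha}(\bar\Omega)}\leq C\,.
\]
\end{prop}
\begin{proof}
By Proposition \ref{Prop:C2}, $D^2u$ takes values in $\mathcal K=\{A\in\mathcal C\mid|A|\leq C,\ F(A)\geq\inf_\Omega h\}$, which is compact by condition 1. The operator
\[
G(A)=\min_{A'\in\mathcal K}F^{ij}(A')A_{ij}
\]
is concave and uniformly elliptic on $\Sym(m)$, and it agrees with $F$ on $\mathcal K$ by \eqref{conc}. We apply \eqref{EK} to $v=u-u(x_0)$. Since $G(D^2v)=h$ and $v_\nu=\phi-\gamma u$, the right-hand side is bounded by Propositions \ref{Prop:C1} and \ref{Prop:C2}.
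\end{proof}

\section{Proof of the main results}\label{finale}

\begin{proof}[Proof of Theorem $\ref{main}$]
Let first $\gamma>0$. For $t\in[0,1]$ consider \eqref{eq_main} with data
\[
h_t=th+(1-t)F(D^2\rho)\,,\qquad\phi_t=t\phi+1-t\,.
\]
For $t=0$ the function $\rho$ is an admissible solution. Admissible solutions of class $C^{2,\alpha}(\bar\Omega)$ are smooth up to the boundary by Schauder theory. The set of $t$ for which one exists is open, since for $\gamma>0$ the linearized problem is uniquely solvable in H\"older spaces \cite[Theorem 6.31]{GT}. It is closed by Propositions \ref{Prop:C1} and \ref{Prop:C2a}, the limits being admissible because $h_t>0$ and $F=0$ on $\partial\mathcal C$. Hence there is a solution for $t=1$.

If $\gamma=0$, then $\kappa>0$. Let $u_\epsilon$ be the solution for $\gamma=\epsilon\in(0,1]$. Our estimates are uniform in $\epsilon$, so $\epsilon u_\epsilon(x_0)$ is bounded and $u_\epsilon-u_\epsilon(x_0)$ is bounded in $C^{2,\alpha}(\bar\Omega)$. Along a sequence $\epsilon\to0$ we have $\epsilon u_\epsilon(x_0)\to-c$ and $u_\epsilon-u_\epsilon(x_0)\to u$ in $C^2(\bar\Omega)$. The limit is an admissible $C^{2,\alpha}$ solution of $F(D^2u)=h$ with $u_\nu=\phi+c$, hence it is smooth.

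The difference $v$ of two admissible solutions satisfies a linear uniformly elliptic equation without lower order terms, so it attains its maximum and its minimum on $\partial\Omega$. If $\gamma>0$, the condition $v_\nu=-\gamma v$ forces $v=0$. If $\gamma=0$, then $v_\nu$ is a constant which is both non-negative and non-positive. So $c$ is unique, and $v$ is constant by Hopf's lemma.
\end{proof}

The remaining proof uses a singular subsolution of Pogorelov type. For related examples with oblique boundary conditions see \cite{Urbas}.

\begin{proof}[Proof of Proposition $\ref{Prop:sharp}$]
Write $z=(z',z_n)$ with $z'=x'+\sqrt{-1}\,y'\in\C^{n-1}$, and let
\[
\Omega=\{\varrho<0\}\,,\qquad\varrho=|z_n|^2+2|y'|^2-|x'|^2+|x'|^4-1\,.
\]
This is a bounded domain, $\varrho$ is strictly plurisubharmonic and $D^2\varrho\geq-2I$. At boundary points with $|x'|\leq1$ we have $|D\varrho|^2\geq4(|z_n|^2+2|y'|^2)\geq4$. At those with $|x'|\geq1$ we have $D\varrho\neq0$ and $D^2\varrho\geq0$. Thus $\partial\Omega$ is smooth and $\kappa\geq-1$. The disc $\Delta=\{z'=0,\ |z_n|\leq1\}$ meets $\partial\Omega$ orthogonally along $\partial\Delta$, where the principal curvatures in the directions $x'$ equal $-1$. So $\kappa=-1$.

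Let $p=2-2/n\in(1,2)$ and $v=|x'|^p(1+\epsilon|z_n|^2)\in C^1(\bar\Omega)$. If $\epsilon>0$ is small, then at points of $\bar\Omega$ with $x'\neq0$ the Cauchy-Schwarz inequality gives
\[
D^2v\geq\frac{p(p-1)}2|x'|^{p-2}|dx'|^2+\epsilon|x'|^p|dz_n|^2\,.
\]
Since $(p-2)(n-1)+p=0$, there is a constant $h>0$ such that $v$ is admissible and $F(D^2v)>h$ at these points. On $\partial\Omega$ we have $v_\nu+\gamma v=|x'|^p\chi$, where $\chi$ is smooth and equals $(\gamma-p)(1+\epsilon)+2\epsilon$ on $\partial\Delta$. As $\gamma<p$, this number is negative if $\epsilon$ was chosen small enough. Hence $v_\nu+\gamma v\leq\phi:=R|z'|^2$ on $\partial\Omega$ for $R$ large.

Suppose that $u\in C^2(\Omega)\cap C^1(\bar\Omega)$ is an admissible solution with these data. Then $v-u$ has no interior maximum: at points with $x'\neq0$ because $F(D^2v)>F(D^2u)$, and at points with $x'=0$ because $p<2$. At a boundary maximum point $\gamma(v-u)\leq-(v-u)_\nu\leq0$. So $v\leq u$ in $\bar\Omega$.

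On the other hand $u|_\Delta$ is subharmonic, so it attains its maximum on $\partial\Delta$, at a point where $\gamma u=-u_\nu\leq0$. Hence $u(0)\leq0=v(0)$. The origin is then an interior maximum point of $v-u$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, {\em Real algebraic geometry}, Springer, 1998.

\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg, J. Spruck, The Dirichlet problem for nonlinear second-order elliptic equations II, {\em Comm. Pure Appl. Math.} {\bf 38} (1985).

\bibitem{CW} C. Chen, W. Wei, The Neumann problem of complex Hessian quotient equations, preprint.

\bibitem{CZ} C. Chen, D. Zhang, The Neumann problem of Hessian quotient equations, {\em Bull. Math. Sci.} {\bf 11} (2021).

\bibitem{Deng} B. Deng, The Monge-Amp\`ere equation for strictly $(n-1)$-convex functions with Neumann condition, {\em J. Math. Study} {\bf 53} (2020).

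\bibitem{DW} W. Dong, W. Wei, The Neumann problem for a type of fully nonlinear complex equations, {\em J. Differential Equations} {\bf 306} (2022).

\bibitem{GV} G. Gentili, L. Vezzoni, Fully non-linear elliptic equations on compact hyperk\"ahler manifolds, arXiv preprint, September 2024.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, {\em Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{HZZ} L. Huang, J. Zhang, X. Zhang, A second-order estimate linear in the gradient for complex Hessian equations, arXiv:2611.11176.

\bibitem{HLT} J.-Y. Hung, J. Liu, N. S. Trudinger, A new approach to interior estimates for fully nonlinear elliptic equations, arXiv:2610.15457.

\bibitem{IL} H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, {\em J. Differential Equations} {\bf 83} (1990).

\bibitem{JT} F. Jiang, N. S. Trudinger, Oblique boundary value problems for augmented Hessian equations II, {\em Nonlinear Anal.} {\bf 154} (2017).

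\bibitem{LZ} D. Li, K. Zhang, Regularity for fully nonlinear elliptic equations with oblique boundary conditions, {\em Arch. Ration. Mech. Anal.} {\bf 228} (2018).

\bibitem{Li} S.-Y. Li, On the Neumann problems for complex Monge-Amp\`ere equations, {\em Indiana Univ. Math. J.} {\bf 43} (1994).

\bibitem{LT} G. M. Lieberman, N. S. Trudinger, Nonlinear oblique boundary value problems for nonlinear elliptic equations, {\em Trans. Amer. Math. Soc.} {\bf 295} (1986).

\bibitem{LTU} P.-L. Lions, N. S. Trudinger, J. Urbas, The Neumann problem for equations of Monge-Amp\`ere type, {\em Comm. Pure Appl. Math.} {\bf 39} (1986).

\bibitem{Lyu} Y. Lyu, On the Neumann problem for the $k$-Hessian equation in uniformly convex domains, arXiv:2612.06290.

\bibitem{MQ} X.-N. Ma, G. Qiu, The Neumann problem for Hessian equations, {\em Comm. Math. Phys.} {\bf 366} (2019).

\bibitem{MZZ} X.-N. Ma, Y. Zhou, J. Zhu, The Dirichlet problem for quaternionic $k$-Hessian equations, arXiv:2611.17792.

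\bibitem{QX} G. Qiu, C. Xia, Classical Neumann problems for Hessian equations and Alexandrov-Fenchel's inequalities, {\em Int. Math. Res. Not.} (2019).

\bibitem{Trudinger} N. S. Trudinger, On degenerate fully nonlinear elliptic equations in balls, {\em Bull. Austral. Math. Soc.} {\bf 35} (1987).

\bibitem{Urbas} J. Urbas, Nonlinear oblique boundary value problems for Hessian equations in two dimensions, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 12} (1995).

\bibitem{ZZ} J. Zhang, X. Zhang, The interpolation method for the complex Hessian equation on compact K\"ahler manifolds, arXiv:2610.07852.

\end{thebibliography}

\end{document}
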